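\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbU}{\mathbb U}
\newcommand{\eps}{\varepsilon}
\newcommand{\brak}[1]{\left(#1\right)}
\newcommand{\edg}[1]{\left[#1\right]}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{BSDEs under a sharp Novikov-type condition\\ on the Malliavin derivative}
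\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve BSDEs
$$
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds-\int_t^T Z_sdW_s
$$
whose driver may grow arbitrarily fast in $z$ and whose terminal condition may have an unbounded Malliavin derivative. If $f$ depends only on $z$ and its local Lipschitz constant is bounded by a convex function $\rho(|z|)$, a solution exists as soon as $\E[e^{\Lambda^2/2}/(1+\Lambda)]<\infty$, where $\Lambda^2=\int_0^T\rho(|D_t\xi|)^2dt$. If this holds with $\sup_t|D_t\xi|$ in place of $|D_t\xi|$, exactly one solution satisfies a local Novikov condition. The constant $1/2$ is optimal for every $\rho$, and the power of $1+\Lambda$ is optimal for $\rho(x)=x$. Random drivers that are Lipschitz in $y$ are covered as well. For bounded $\xi$ and convex drivers of growth $|z|^p$, $p>2$, it is enough that $\sup_t|D_t\xi|^{p-2}$ has a sufficiently high exponential moment, and the exponent $p-2$ cannot be lowered.
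\end{abstract}

\section{Introduction}

This paper is about the solvability of the BSDE (backward stochastic differential equation)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds-\int_t^T Z_sdW_s
\end{equation}
when the driver $f$ grows fast in $z$. Here $Y$ is real-valued and $W$ is an $n$-dimensional Brownian motion. Lipschitz drivers were treated by Pardoux and Peng \cite{PP}, and quadratic ones by Kobylanski \cite{Kob} and Briand and Hu \cite{BH}. In these cases it is enough that $\xi$ is sufficiently integrable. Beyond quadratic growth this is no longer so. Delbaen et al.\ \cite{DHB} found, for convex superquadratic drivers, bounded terminal conditions admitting no bounded solution, and they showed that bounded solutions are never unique. Positive results therefore ask for some regularity of $\xi$. Markovian equations were solved in \cite{DHB}, by Richou \cite{Richou} and by Masiero and Richou \cite{MR}, and Lipschitz functionals of the Brownian path were considered by Cheridito and Stadje \cite{CS}. Cheridito and Nam \cite{CN} dispensed with both the Markov property and convexity. They proved that if $\xi$ and $f$ have bounded Malliavin derivatives, there is a unique solution with bounded $Z$, however fast $f$ grows. Their method has been carried over to systems by Kupper et al.\ \cite{KLT}, to jumps by Geiss and Steinicke \cite{GS} and to mean-field equations by Ding et al.\ \cite{DNW}, again for bounded derivatives. The closest results with unbounded derivatives that we know of are those of Richou \cite{Richou}, for Markovian equations with drivers of polynomial growth, and of Briand and Richou \cite{BR}. The latter treat quadratic drivers with terminal conditions that are locally Lipschitz in the path or whose Malliavin derivative has bounded conditional moments, and they remark that their path-dependent estimate adapts to the superquadratic setting of \cite{Richou}.

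Here we determine how far the boundedness assumption of \cite{CN} can be relaxed, still for non-Markovian equations with nonconvex drivers of arbitrary growth. Suppose for the moment that $f=f(z)$ has local Lipschitz constant at most $\rho(|z|)$, with $\rho$ convex. In Section \ref{sec:general} we show that \eqref{bsde} is solvable if
$$
\E\exp\brak{\frac12\int_0^T\rho(|D_t\xi|)^2dt}<\infty ,
$$
and in fact under a slightly weaker condition. This is Novikov's condition, with its usual constant, for the anticipating process $\rho(|D\xi|)$. If the condition is imposed on $\sup_t|D_t\xi|$, we also obtain uniqueness, in a class containing all solutions with bounded $Z$. The proof rests on an a priori estimate which for $f(z)=|z|^2/2$ reduces to a Gaussian inequality of Ivanisvili and Russell \cite{IR}. Section \ref{sec:bounded} deals with bounded terminal conditions and convex drivers of growth $|z|^p$. There the power of $|D\xi|$ that must be exponentially integrable drops from $2p-2$ to $p-2$. Section \ref{sec:sharp} contains examples showing that the conditions of both sections are sharp. In Section \ref{sec:path} we apply the main result to locally Lipschitz functionals of $W$. For these, the smallness constant of \cite{Richou} at the critical growth rate is replaced by the optimal one.

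\section{General BSDEs with terminal conditions that have unbounded Malliavin derivative}
\label{sec:general}

Fix $T>0$. Let $(\mathcal F_t)$ be the augmented filtration of $W$ on $(\Omega,\mathcal F,\p)$, and write $\E_t$ for the conditional expectation given $\mathcal F_t$. A driver is a real function on $[0,T]\times\Omega\times\R\times\R^n$ that is measurable for the product of the predictable and Borel sigma-algebras. The Euclidean norm is $|\cdot|$, and scalar products are written as products.

\begin{definition}
A solution of \eqref{bsde} with parameters $(\xi,f)$ consists of a continuous adapted process $Y$ and a predictable process $Z$ for which, almost surely, $\int_0^T(|f(t,Y_t,Z_t)|+|Z_t|^2)dt$ is finite and \eqref{bsde} is true for every $t\in[0,T]$.
\end{definition}

We use the spaces of \cite{CN}. Thus $\bbS^p$ consists of the continuous adapted processes with $\sup_t|Y_t|\in L^p$, and $\bbH^p$ of the predictable processes with $(\int_0^T|Z_t|^2dt)^{1/2}\in L^p$. The Malliavin derivative is denoted by $D$ and its domain in $L^2$ by $\bbD^{1,2}$; see Nualart \cite{Nualart}. Finally, $\bbL^{1,2}_a$ is the space of $X\in\bbH^2$ such that $X_t\in\bbD^{1,2}$ for a.a.\ $t$ and $DX$ has a progressively measurable version with $\E\int_0^T\int_0^T|D_rX_t|^2drdt<\infty$.

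Our structural conditions are the following.
\begin{itemize}
\item[(A1)] $\xi\in\bbD^{1,2}$.
\item[(A2)] For a constant $B\in\R_+$ and a convex, nondecreasing, nonconstant function $\rho:\R_+\to\R_+$, one has, for all values of the arguments,
$$
|f(t,y,z)-f(t,y',z')|\le B|y-y'|+\rho(|z|\vee|z'|)|z-z'|.
$$
\item[(A3)] There is a jointly measurable family of nonnegative processes $q_{r\cdot}\in\bbH^4$, $r\in[0,T]$, with $\int_0^T\|q_{r\cdot}\|_{\bbH^4}^4dr<\infty$, such that for each $(y,z)$,
$$
f(\cdot,y,z)\in\bbL^{1,2}_a\quad\text{and}\quad |D_rf(t,y,z)|\le q_{rt}\quad dr\otimes dt\otimes d\p\text{-a.e.}
$$
\end{itemize}
Every nondecreasing function on $\R_+$ has a majorant $\rho$ as in (A2), so the convexity of $\rho$ excludes no driver. It implies that for some constant $c_\rho$,
\begin{equation}\label{crho}
x\le c_\rho(1+\rho(x)),\qquad x\in\R_+.
\end{equation}
The size of the Malliavin derivatives of the data is measured by
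$$
\Gamma_t:=e^{B(T-t)}|D_t\xi|+\int_t^Te^{B(s-t)}q_{ts}\,ds,\qquad
\Gamma^*:=\esssup_{t\in[0,T]}\Gamma_t,\qquad
\Lambda:=\brak{\int_0^T\rho(\Gamma_t)^2dt}^{1/2}.
$$
In general, $\Gamma$ is not adapted. With $\Phi(x):=e^{x^2/2}/(1+x)$, the integrability conditions read:
\begin{itemize}
\item[(A4)] $\E\,\Phi(\Lambda)<\infty$.
\item[(A5)] For each $\delta\in(0,T)$ there are $\lambda>1/2$ and $\eps>0$ such that
$$
\E\exp\brak{\lambda\int_\delta^T\rho(\Gamma_t)^2dt}+\int_\delta^T\E\exp\brak{\eps\rho(\Gamma_t)^2}dt<\infty.
$$
\end{itemize}
In view of \cite{DHB}, uniqueness requires a restriction on $Z$. We let $\bbU$ be the set of predictable processes $Z$ with the following local Novikov property: for each $t\in(0,T]$ there are $s\in[0,t)$ and $\kappa>1/2$ such that
$$
\E\exp\brak{\kappa\int_s^t\rho(|Z_u|)^2du}<\infty.
$$

\begin{theorem}\label{thmmain}
Assume {\rm (A1)--(A4)}.
\begin{itemize}
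\item[{\rm a)}] The BSDE \eqref{bsde} has a solution $(Y,Z)\in\bbS^1\times\bbH^2$ satisfying
\begin{equation}\label{mainest}
\E\int_0^T\rho(|Z_t|)^2dt\le45\,\E\edg{\frac{e^{\Lambda^2/2}}{1+\Lambda}}.
\end{equation}
\item[{\rm b)}] If $f(t,0,z)\ge-C(1+|z|)$ for a constant $C\in\R_+$, the solution in {\rm a)} can be chosen to be the smallest of all solutions with $Y^-\in\bbS^2$.
\item[{\rm c)}] If {\rm (A5)} holds, there is exactly one solution with $Z\in\bbU$. It has the properties stated in {\rm a)}.
\end{itemize}
\end{theorem}

In the setting of \cite{CN}, the random variable $\Gamma^*$ is bounded. The next corollary gives the integrability of $\Gamma^*$ that is actually needed; its sharpness is shown in Proposition \ref{propsharp}.

\begin{corollary}\label{cormain}
If {\rm (A1)--(A3)} hold and $\E\,\Phi(\sqrt T\rho(\Gamma^*))<\infty$, then \eqref{bsde} has exactly one solution with $Z\in\bbU$.
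\end{corollary}

\begin{proof}
Put $\Lambda^*:=\sqrt T\rho(\Gamma^*)\ge\Lambda$. Since $\Phi(x)\le2\Phi(y)$ for $0\le x\le y$, (A4) holds. Moreover, $\E e^{c(\Lambda^*)^2}<\infty$ for all $c<1/2$, and $\int_\delta^T\rho(\Gamma_t)^2dt\le(1-\delta/T)(\Lambda^*)^2$. So (A5) holds with $\eps=T/4$ and any $\lambda>1/2$ for which $\lambda(1-\delta/T)<1/2$.
\end{proof}

\begin{remark}
Theorem 2.2 of \cite{CN} assumes $|D^i_t\xi|\le A_i$, and $|D^i_rf(t,y,z)|\le q_i(t)$ for $z$ in a certain ball, with deterministic $A_i$ and $q_i\in L^2[0,T]$. If $f$ is composed with the projection onto that ball, Corollary \ref{cormain} applies with bounded $\Gamma^*$. Formula \eqref{Zrep} below, read coordinatewise, gives
$$
|Z^i_t|\le A_ie^{B(T-t)}+\int_t^Tq_i(s)e^{B(s-t)}ds,
$$
and this bound is preserved by all limits in our proof. It keeps $Z$ inside the ball. So one recovers the theorem of \cite{CN}, without its Lipschitz hypothesis on $(y,z)\mapsto D_rf(t,y,z)$.
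\end{remark}

\begin{remark}
For $f(z)=|z|^2/2$ and $\rho(x)=x$, the left side of \eqref{mainest} equals $2(Y_0-\E\xi)$, and $e^{Y_0}\ge\E e^\xi$. Up to the value of the constant, \eqref{mainest} then gives the inequality $\log\E e^{\xi-\E\xi}\le10\,\E\,\Phi(\|D\xi\|_{L^2[0,T]})$, proved for finite-dimensional Gaussian vectors in \cite{IR}. We also point out what Theorem \ref{thmmain} leaves open. If neither (A5) nor the lower bound in b) holds, it gives existence only, and we do not know a natural class in which the solution is unique.
\end{remark}

The proof of Theorem \ref{thmmain} proceeds by approximation. For the rest of the section we assume (A1)--(A3). We call parameters $(\eta,g)$ \emph{regular} if
\begin{itemize}
\item[(R1)] they satisfy (A1)--(A3) with the same $B$, $\rho$ and $q$ as $(\xi,f)$, and $|D_t\eta|\le|D_t\xi|$ a.e.;
\item[(R2)] $g$ is Lipschitz in $(y,z)$, uniformly in $(t,\omega)$, and $g(\cdot,0,0)$ is bounded.
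\end{itemize}
By Section 2 of El Karoui et al.\ \cite{EPQ}, a BSDE with $\eta\in L^2$ and a driver satisfying (R2) has a unique solution in $\bbS^2\times\bbH^2$, which we call \emph{the} solution. Its first component is nondecreasing in $(\eta,g)$. The solutions converge in $\bbS^2\times\bbH^2$ if the terminal conditions converge in $L^2$ and the drivers converge uniformly with a common Lipschitz constant.

For a bounded predictable $\beta$, set $L_t:=\exp(\int_0^t\beta_sdW_s-\frac12\int_0^t|\beta_s|^2ds)$. We write $\E^\beta$ for the expectation under $d\p^\beta=L_Td\p$, and $W^\beta:=W-\int_0^\cdot\beta_sds$. If $\varphi\ge0$ is convex on an interval containing the values of $X\in L^1(\p^\beta)$, the Jensen and Cauchy--Schwarz inequalities give
\begin{equation}\label{CS}
\varphi(\E^\beta_tX)^2\le\E_t[(L_T/L_t)^2]\;\E_t[\varphi(X)^2]\le e^{T\|\beta\|_\infty^2}\,\E_t[\varphi(X)^2].
\end{equation}
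We denote by $g*\phi_\eps$ the convolution of $g$ in $(y,z)$ with a smooth probability density $\phi_\eps$ supported in the ball of radius $\eps$ around $0$.

Like \cite{CN} and \cite{Richou}, we start from the linear equation for the derivative of $Y$.

\begin{lemma}\label{lemrep}
Let $(\eta,g)$ be regular with $\eta$ bounded, and put $g^\eps:=g*\phi_\eps$. Let $(Y,Z)$ be the solution for $(\eta,g^\eps)$ and $\beta_t:=\partial_zg^\eps(t,Y_t,Z_t)$. Then $|Z_t|\le\E^\beta_t\Gamma_t$ $dt\otimes d\p$-a.e.
\end{lemma}

\begin{proof}
Take a jointly measurable version of $D_rg(t,y,z)$ that is bounded by $q_{rt}$ everywhere. Then $g^\eps(\cdot,y,z)\in\bbL^{1,2}_a$, and $D_rg^\eps=(D_rg)*\phi_\eps$ is bounded by $q_{rt}$ and Lipschitz in $(y,z)$ with constant $K_{rt}=\|\nabla\phi_\eps\|_{L^1}q_{rt}$. One has $\int_0^T\|K_{r\cdot}\|^4_{\bbH^4}dr<\infty$. In addition, $g^\eps$ has bounded continuous derivatives in $(y,z)$, $g^\eps(\cdot,0,0)\in\bbH^4$ and $\eta\in L^4\cap\bbD^{1,2}$. Under these hypotheses, Proposition 5.3 of \cite{EPQ} states that $Y$ and $Z$ are Malliavin differentiable, that for a.a.\ $r$ a version of $(D^i_rY_t,D^i_rZ_t)_{t\ge r}$ is the square-integrable solution of
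$$
D^i_rY_t=D^i_r\eta+\int_t^T\edg{\alpha_sD^i_rY_s+\beta_sD^i_rZ_s+(D^i_rg^\eps)(s,Y_s,Z_s)}ds-\int_t^TD^i_rZ_sdW_s,
$$
where $\alpha_s:=\partial_yg^\eps(s,Y_s,Z_s)$, and that $Z_r=D_rY_r$. Solving the linear equation, one finds
\begin{equation}\label{Zrep}
Z_r=\E^\beta_r\edg{e^{\int_r^T\alpha_udu}D_r\eta+\int_r^Te^{\int_r^s\alpha_udu}(D_rg^\eps)(s,Y_s,Z_s)ds}.
\end{equation}
The claim follows since $|\alpha|\le B$.
\end{proof}

If $\Gamma$ is bounded, so is $Z$. Otherwise the estimate is circular, because the measure $\p^\beta$ depends on $Z$. The following lemma breaks the circle. Part a) is inspired by the heat flow argument of \cite{IR}, where the function $\Phi$ comes from. Part b) uses the entropy inequality in the manner of Bobkov and G\"otze \cite{BG}.

\begin{lemma}\label{lemkey}
Assume {\rm (A4)} and set $R_t:=\rho(\Gamma_t)$. Let $\beta$ be a bounded predictable process such that
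$$
|\beta_t|\le\hat R_t:=\E^\beta_tR_t\quad dt\otimes d\p\text{-a.e.}
$$
\begin{itemize}
\item[{\rm a)}] One has $\E\int_0^T\hat R_t^2dt\le45\,\E\,\Phi(\Lambda)$.
\item[{\rm b)}] If $\lambda>1/2$, $\eps>0$ and $\theta:=1-1/(2\lambda)$, then for a.a.\ $t$,
$$
\E\exp(\theta\eps\hat R_t^2)\le\E\exp\brak{\lambda\int_t^TR_s^2ds}+\E\exp(\eps R_t^2).
$$
\end{itemize}
\end{lemma}

\begin{proof}
a) Since $\Lambda$ and $L_T$ have moments of all orders, $\E^\beta\Lambda^2<\infty$. Martingale representation under $\p^\beta$ yields a jointly measurable $V$ with $\E^\beta\int_0^T\int_0^T|V^r_s|^2dsdr\le\E^\beta\Lambda^2$ such that for a.a.\ $r$,
$$
N^r_t:=\E^\beta_tR_r=\E^\beta R_r+\int_0^tV^r_sdW^\beta_s,\qquad t\in[0,T].
$$
We follow the process
$$
A_t:=4+\int_0^t(N^r_t)^2dr .
$$
It satisfies $A_0=4$, $A_T=4+\Lambda^2$ and, by Jensen's inequality, $4\le A_t\le\E^\beta_tA_T$. Apply It\^o's formula to $(N^r)^2$ on $[r,t]$, note that $N^r_r=\hat R_r$, and integrate over $r\in[0,t]$. This gives
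\begin{equation}\label{dA}
dA_t=(\hat R_t^2+v_t)dt+2\zeta_t\,dW^\beta_t,\qquad v_t:=\int_0^t|V^r_t|^2dr,\quad\zeta_t:=\int_0^tN^r_tV^r_tdr.
\end{equation}
Here we used the stochastic Fubini theorem, which is valid if $\int_0^T(\int_0^T|N^r_sV^r_s|^2ds)^{1/2}dr$ is a.s.\ finite; see Veraar \cite{Veraar}. By the Doob and Cauchy--Schwarz inequalities, this quantity has $\p^\beta$-expectation at most $2\E^\beta\Lambda^2$. The Cauchy--Schwarz inequality also shows that
\begin{equation}\label{zeta}
|\zeta_t|^2\le A_tv_t.
\end{equation}

For $a\ge4$, define
$$
h(a):=e^{a/2}-1-\frac a2,\qquad\Psi(a):=\int_4^a\frac{h(u)}{\sqrt u}du .
$$
Then $\Psi'>0$ and $\Psi'(a)/a+2\Psi''(a)=(e^{a/2}-1)/\sqrt a$. Use \eqref{dA}, \eqref{zeta} and $|\beta|\le\hat R$, and then minimize over $|\zeta|$. It follows that under $\p$, the drift of $\Psi(A)$ is
\begin{align*}
\Psi'(A)(\hat R^2+v-2\zeta\beta)+2\Psi''(A)|\zeta|^2
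&\ge\frac{h(A)\hat R^2-2h(A)|\zeta|\hat R+(e^{A/2}-1)|\zeta|^2}{\sqrt A}\\
&\ge\frac{h(A)}{\sqrt A}\brak{1-\frac{h(A)}{e^{A/2}-1}}\hat R^2\\
&=\frac{\sqrt A}2\brak{1-\frac{A/2}{e^{A/2}-1}}\hat R^2\ \ge\ \frac12\hat R^2 .
\end{align*}
In the last step we used $A\ge4$ and $2/(e^2-1)<1/2$. Hence there are stopping times $\tau_m\uparrow T$ such that
\begin{equation}\label{loc}
\E\int_0^{\tau_m}\hat R_t^2dt\le2\,\E\Psi(A_{\tau_m}).
\end{equation}

The function $\varphi(a):=e^{a/4}a^{-1/4}$ is convex and increasing on $[4,\infty)$, and there $(\varphi^2)'\ge\frac38\varphi^2\ge\frac38\Psi'$. So $0\le\Psi\le\frac83\varphi^2$. Since $A_t\le\E^\beta_tA_T$, \eqref{CS} shows that $\Psi(A_t)$ is bounded by a multiple of $\E_t[\varphi(A_T)^2]$, which is a martingale by (A4). Thus the variables $\Psi(A_{\tau_m})$ are uniformly integrable, and \eqref{loc} gives
$$
\E\int_0^T\hat R_t^2dt\le2\,\E\Psi(A_T)\le\frac{16e^2}3\,\E\edg{\frac{e^{\Lambda^2/2}}{\sqrt{4+\Lambda^2}}}.
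$$
This proves a), because $1+\Lambda\le\frac{\sqrt5}2\sqrt{4+\Lambda^2}$ and $8\sqrt5e^2/3<45$.

b) We may assume that the right side is finite. Set
$$
J_t:=\E^\beta_t\log\frac{L_T}{L_t}=\frac12\E^\beta_t\int_t^T|\beta_s|^2ds\le\frac12\E^\beta_t\int_t^TR_s^2ds .
$$
By Jensen's inequality, $\E^\beta_tX\le J_t+\log\E_te^X$ for every $X\ge0$. The choice $X=\lambda\int_t^TR_s^2ds$ yields $(2\lambda-1)J_t\le\log M_t$, where $M_t:=\E_t\exp(\lambda\int_t^TR_s^2ds)$. The choice $X=\eps R_t^2$ then yields
$$
\eps\hat R_t^2\le\frac{\log M_t}{2\lambda-1}+\log\E_te^{\eps R_t^2}.
$$
Consequently, $\exp(\theta\eps\hat R_t^2)\le M_t^{1-\theta}(\E_te^{\eps R_t^2})^\theta\le M_t+\E_te^{\eps R_t^2}$, and it remains to take expectations.
\end{proof}

\begin{proposition}\label{propreg}
Assume {\rm (A4)}, and let $(Y,Z)$ be the solution for regular parameters $(\eta,g)$. Then $Z$ satisfies \eqref{mainest}. If {\rm (A5)} holds too, then for each $\delta\in(0,T)$ there are constants $\eps_\delta,C_\delta>0$, independent of $(\eta,g)$, such that
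\begin{equation}\label{gauss}
\int_\delta^T\E\exp\brak{\eps_\delta\rho(|Z_t|)^2}dt\le C_\delta.
\end{equation}
\end{proposition}

\begin{proof}
We have to smooth $g$ without enlarging $\rho$. The map $S_\eps z:=(1-\eps/|z|)^+z$, $S_\eps0:=0$, is $1$-Lipschitz and sends the ball of radius $x+\eps$ around $0$ to the ball of radius $x$. Put $g_\eps(t,y,z):=g(t,y,S_\eps z)$, and let $\eta_\eps$ be $\eta$ truncated at $\pm1/\eps$. Then $(\eta_\eps,g_\eps)$ is regular, and $|\partial_z(g_\eps*\phi_\eps)(t,y,z)|\le\rho(|z|)$. Let $(Y^\eps,Z^\eps)$ be the solution for $(\eta_\eps,g_\eps*\phi_\eps)$, and let $\beta$ be as in Lemma \ref{lemrep}. That lemma and the convexity of $\rho$ give
$$
|\beta_t|\le\rho(|Z^\eps_t|)\le\E^\beta_t\rho(\Gamma_t).
$$
So by Lemma \ref{lemkey}, the asserted estimates hold for $Z^\eps$. Since $Z^\eps\to Z$ in $\bbH^2$ as $\eps\downarrow0$, they hold for $Z$ by Fatou's lemma.
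\end{proof}

To compare two solutions we use the usual linearization. Let $(Y,Z)$ and $(Y',Z')$ solve BSDEs with drivers $g$ and $g'$, where $g'$ satisfies (A2). There are predictable processes with $|\alpha|\le B$ and $|\beta|\le\rho(|Z|\vee|Z'|)$ such that
\begin{equation}\label{lin}
g'(t,Y_t,Z_t)-g'(t,Y'_t,Z'_t)=\alpha_t(Y_t-Y'_t)+\beta_t(Z_t-Z'_t),
\end{equation}
and $\beta$ can be taken bounded if $g'$ is Lipschitz. Set $G_t:=\exp(\int_0^t\beta_sdW_s+\int_0^t(\alpha_s-|\beta_s|^2/2)ds)$. The drift of $G(Y-Y')$ is $-G_t\,(g-g')(t,Y_t,Z_t)$. Therefore,
\begin{equation}\label{super}
G(Y-Y')\ \text{is a local supermartingale if }g\ge g'.
\end{equation}

The next lemma plays the role of Kobylanski's monotone stability theorem \cite{Kob}. It puts no limit on the growth of $\rho$.

\begin{lemma}\label{lemmon}
For $m\ge1$, let $(Y^m,Z^m)$ be a solution for parameters $(\xi^m,f^m)$, where $f^m$ satisfies {\rm (A2)} and $|f^m(t,0,0)|\le|f(t,0,0)|$. Suppose that
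\begin{itemize}
\item[{\rm (i)}] $\xi^m\to\xi^\infty$ a.s.\ and $f^m\to f^\infty$ pointwise;
\item[{\rm (ii)}] the sequences $(f^m)$ and $(Y^m)$ are both nondecreasing or both nonincreasing;
\item[{\rm (iii)}] the numbers $Y^m_0$ are bounded, and $\int_0^T\rho(|Z^m_t|)^2dt$ is bounded in probability.
\end{itemize}
Then there is a solution $(Y,Z)$ for $(\xi^\infty,f^\infty)$ such that $\sup_t|Y^m_t-Y_t|+\int_0^T|Z^m_t-Z_t|^2dt\to0$ in probability.
\end{lemma}

\begin{proof}
Take two indices $l,m$, labelled so that $Y^l\ge Y^m$ and $f^l\ge f^m$, and write $\Delta Y:=Y^l-Y^m$, $\Delta Z:=Z^l-Z^m$. By \eqref{super}, $G\Delta Y$ is a nonnegative supermartingale, so
$$
\p\edg{\sup_tG_t\Delta Y_t\ge\eps}\le\Delta Y_0/\eps\qquad\text{for all }\eps>0 .
$$
By (ii) and (iii), $\Delta Y_0\to0$ as $l,m\to\infty$. By (iii), $\int_0^T|\beta_t|^2dt$ is bounded in probability uniformly in $(l,m)$, and hence so is $\sup_t1/G_t$. It follows that $\sup_t\Delta Y_t\to0$ in probability. Thus $Y^m$ converges uniformly in probability to a continuous adapted process $Y$.

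Set $F^m_t:=f^m(t,Y^m_t,Z^m_t)$. From (iii), \eqref{crho} and
\begin{equation}\label{growth}
|f^m(t,y,z)|\le|f(t,0,0)|+B|y|+\rho(|z|)|z|,
\end{equation}
one sees that $\int_0^T(|F^m_t|+|Z^m_t|^2)dt$ is bounded in probability. So every term on the right side of
$$
\int_0^T|\Delta Z_t|^2dt=(\Delta Y_T)^2-(\Delta Y_0)^2+2\int_0^T\Delta Y_t(F^l_t-F^m_t)dt-2\int_0^T\Delta Y_t\Delta Z_tdW_t
$$
tends to $0$ in probability. Hence there is a predictable $Z$ with $\int_0^T|Z^m_t-Z_t|^2dt\to0$ in probability. By Fatou's lemma along a subsequence, $\int_0^T\rho(|Z_t|)^2dt<\infty$ a.s.

Finally, $\int_0^T|F^m_t-f^m(t,Y_t,Z_t)|dt$ is at most
$$
BT\sup_t|Y^m_t-Y_t|+\brak{\int_0^T\rho(|Z^m_t|\vee|Z_t|)^2dt}^{1/2}\brak{\int_0^T|Z^m_t-Z_t|^2dt}^{1/2},
$$
which tends to $0$ in probability. Moreover, $\int_0^T|(f^m-f^\infty)(t,Y_t,Z_t)|dt\to0$ a.s.\ by \eqref{growth} and dominated convergence. So one can pass to the limit in each term of the equation.
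\end{proof}

\noindent{\bf Proof of Theorem \ref{thmmain}}\\
a) Let $F(x):=\int_0^x\rho(u)du$. For integers $j,k\ge1$, define
$$
\xi^{j,k}:=(\xi\wedge j)\vee(-k),\qquad f^{j,k}(t,y,z):=\big(f(t,y,z)\wedge(j-F(|z|))\big)\vee(-k).
$$
The function $F(|z|)$ satisfies (A2), and (A2) is preserved by maxima and minima. Truncation at deterministic levels does not increase the norm of a Malliavin derivative. So (R1) holds. Since $f^{j,k}$ is bounded and equals $-k$ when $F(|z|)\ge j+k$, (R2) holds too.

Let $(Y^{j,k},Z^{j,k})$ be the corresponding solution. Then $Y^{j,k}$ is nondecreasing in $j$ and nonincreasing in $k$, and $Z^{j,k}$ satisfies \eqref{mainest} by Proposition \ref{propreg}. Linearizing in $y$ only and using $|f^{j,k}(t,0,0)|\le|f(t,0,0)|$, one gets
\begin{equation}\label{Y0}
|Y^{j,k}_0|\le e^{BT}\,\E\edg{|\xi|+\int_0^T\brak{|f(t,0,0)|+\rho(|Z^{j,k}_t|)|Z^{j,k}_t|}dt}.
\end{equation}
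By \eqref{crho} and \eqref{mainest}, this is bounded in $(j,k)$.

As in \cite{BH}, we now take two monotone limits. For $j\to\infty$, Lemma \ref{lemmon} gives solutions $(Y^k,Z^k)$ for $(\xi\vee(-k),f\vee(-k))$. The sequence $(Y^k)$ is nonincreasing, $(Y^k_0)$ is bounded, and $Z^k$ satisfies \eqref{mainest} by Fatou's lemma. For $k\to\infty$, the same lemma gives a solution $(Y,Z)$ for $(\xi,f)$, which again satisfies \eqref{mainest}. By \eqref{crho}, $Z\in\bbH^2$ and $\E\int_0^T\rho(|Z_t|)|Z_t|dt<\infty$. Gronwall's lemma, applied to the equation written forward from $Y_0$, shows that $Y\in\bbS^1$.

\medskip\noindent
b) In this case one limit is enough. Put $\xi^j:=\xi\wedge j$ and
$$
f^j(t,y,z):=f(t,y,z)\wedge\big(\vartheta_j(z)-B|y|\big),\qquad\vartheta_j(z):=(j-F(|z|))\vee(-C(1+|z|)).
$$
Where the second entry of the maximum is active, one has $F(|z|)\ge j$, and hence $\rho(|z|)\ge C$ if $j$ is large. For such $j$, the function $\vartheta_j$ satisfies (A2), and so does $f^j$. Since $f(t,y,z)\ge-C(1+|z|)-B|y|$ and $F$ grows superlinearly, $f^j(t,y,z)=-C(1+|z|)-B|y|$ for $z$ outside a ball. Also, $-C\le f^j(t,0,0)\le j$. So $(\xi^j,f^j)$ is regular for large $j$, and it increases to $(\xi,f)$. As in a), the solutions $(Y^j,Z^j)$ converge to a solution $(Y,Z)\in\bbS^1\times\bbH^2$ satisfying \eqref{mainest}. Since $Y\ge Y^j$, one has $Y^-\in\bbS^2$.

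Let $(\tilde Y,\tilde Z)$ be any solution with $\tilde Y^-\in\bbS^2$. By \eqref{super}, $G(\tilde Y-Y^j)$ is a local supermartingale, where $G\in\bbS^2$ because $f^j$ is Lipschitz. It is bounded below by an integrable random variable, so it is a supermartingale. Its terminal value is nonnegative. Therefore $\tilde Y\ge Y^j$ for all large $j$, and $\tilde Y\ge Y$.

\medskip\noindent
c) By Proposition \ref{propreg} and Fatou's lemma, the solution constructed in a) satisfies \eqref{gauss}. If $\delta\le s<t\le T$ and $0<\kappa(t-s)\le\eps_\delta$, Jensen's inequality gives
\begin{equation}\label{allkappa}
\E\exp\brak{\kappa\int_s^t\rho(|Z_u|)^2du}\le\frac1{t-s}\int_s^t\E\exp\brak{\eps_\delta\rho(|Z_u|)^2}du<\infty.
\end{equation}
So $Z\in\bbU$, and $\kappa$ can even be chosen arbitrarily large.

Let $(Y',Z')$ be another solution with $Z'\in\bbU$. By continuity, there is a smallest $t\in[0,T]$ such that a.s.\ $Y=Y'$ on $[t,T]$. Suppose that $t>0$, and put $\bar\rho:=\rho(|Z|\vee|Z'|)$. By \eqref{allkappa} and H\"older's inequality, there are $s<t$ and $\kappa>1/2$ such that $K:=\E\exp(\kappa\int_s^t\bar\rho_u^2du)<\infty$. Take $\alpha$ and $\beta$ from \eqref{lin} on $[s,t]$, and set $\beta:=0$ elsewhere. By Novikov's criterion, $\p^\beta$ is still a well-defined probability measure.

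Let $\tau_m$ be the first time at which $\int_s^\cdot\bar\rho_u^2du$ reaches $m$, capped at $t$. The entropy inequality used in the proof of Lemma \ref{lemkey} gives
$$
\kappa\,\E^\beta\int_s^{\tau_m}\bar\rho_u^2du\le\frac12\E^\beta\int_s^{\tau_m}|\beta_u|^2du+\log K.
$$
As $|\beta|\le\bar\rho$, it follows that $\E^\beta\int_s^t\bar\rho_u^2du<\infty$. By \eqref{crho}, also $\E^\beta\int_s^t|Z_u-Z'_u|^2du<\infty$. On $[s,t]$ one has
$$
d\Big(e^{\int_s^u\alpha_rdr}(Y_u-Y'_u)\Big)=e^{\int_s^u\alpha_rdr}(Z_u-Z'_u)dW^\beta_u .
$$
So the process on the left is a $\p^\beta$-martingale that vanishes at $t$. Hence $Y=Y'$ on $[s,t]$, which contradicts the choice of $t$. We conclude that $Y=Y'$, and then $Z=Z'$. \qed

\section{Bounded terminal conditions and convex drivers of power growth}
\label{sec:bounded}

For a driver of growth $|z|^p$, Corollary \ref{cormain} asks for an exponential moment of $(\Gamma^*)^{2p-2}$. But if $p=2$ and the data are bounded, no condition on $\Gamma$ is needed \cite{Kob}. This suggests that boundedness of $\xi$ should help for $p>2$ as well. We confirm this under the following conditions.
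\begin{itemize}
\item[(B1)] (A1) and (A3) hold, and $|\xi|\le C$, $|f(t,0,0)|\le C$ for a constant $C\in\R_+$.
\item[(B2)] $f$ is convex in $z$ and satisfies (A2) with $\rho(x)=\gamma(1+x^{p-1})$, where $\gamma>0$ and $p>2$.
\end{itemize}

\begin{theorem}\label{thmbdd}
Assume {\rm (B1)--(B2)}. There is a constant $\lambda$, depending only on $B,C,T,\gamma$ and $p$, with the following property. If
$$
\E\exp\brak{\lambda(\Gamma^*)^{p-2}}<\infty,
$$
then \eqref{bsde} has a solution such that $Y$ is bounded and $\esssup_t|Z_t|<\infty$ a.s. It is the smallest solution with $Y^-\in\bbS^2$.
\end{theorem}

\begin{proof}
Below, $K,c_1,c_2,\dots$ are positive constants depending only on $B,C,T,\gamma,p$. We write $p':=p/(p-1)$ and $a:=(p-2)/2$.

\emph{Step 1: approximation.} For integers $j\ge\gamma$, let
$$
f^j(t,y,z):=\inf_{w\in\mathbb Q^n}\{f(t,y,w)+j|z-w|\}
$$
be the largest minorant of $f$ that is $j$-Lipschitz in $z$. It is convex in $z$ and $B$-Lipschitz in $y$. A subgradient of $f$ at $z$ has norm at most $\rho(|z|)$. If $\rho(|z|)\le j$, the corresponding affine function is a $j$-Lipschitz minorant of $f$. Then $f^j=f$ at $z$, and the subgradient is also one of $f^j$. If $\rho(|z|)>j$, all subgradients of $f^j$ have norm less than $\rho(|z|)$. It follows that $f^j$ is finite and satisfies (A2), that $f^j(t,0,0)=f(t,0,0)$, and that $f^j\uparrow f$. The bound in (A3) is preserved by finite minima and, by Lemma 1.2.3 of \cite{Nualart}, by their $L^2$-limits. So $(\xi,f^j)$ is regular.

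\emph{Step 2: a pointwise bound on $Z$.} Fix $j$ and $\eps\in(0,1]$. Put $g:=f^j*\phi_\eps$, let $(Y,Z)$ be the solution for $(\xi,g)$, and set $\beta_t:=\partial_zg(t,Y_t,Z_t)$. Since $|g(t,y,0)|\le C+B+\rho(1)+B|y|$, comparison with ordinary differential equations gives $|Y|\le K$. Consequently, $g(t,Y_t,z)\le c_1(1+|z|^p)$ for all $z$. As $g$ is convex in $z$,
$$
\beta_tZ_t-g(t,Y_t,Z_t)=\sup_z\{\beta_tz-g(t,Y_t,z)\}\ge c_2|\beta_t|^{p'}-c_1.
$$
The left side is the drift of $Y$ under $\p^\beta$. So $H_t:=1+K-Y_t+c_1(T-t)$ takes values in $[1,c_3]$ and has $\p^\beta$-drift at most $-c_2|\beta|^{p'}$.

Let $U_t:=\E^\beta_t[1+\Gamma^*]$. By Lemma \ref{lemrep}, $1+|Z|\le U$. Hence $|\beta|\le\rho(U)\le2\gamma U^{p-1}$, and since $(p-1)(2-p')=2a$,
\begin{equation}\label{beta}
|\beta|^2\le c_4U^{2a}|\beta|^{p'}.
\end{equation}
Now consider $S:=U^2/H\ge1/c_3$, and write $dS=\mu\,dt+\sigma\,dW^\beta$. The function $(u,h)\mapsto u^2/h$ is convex for $h>0$, so It\^o's formula gives $\mu\ge c_2|\beta|^{p'}U^2/H^2$. Together with \eqref{beta}, this shows that $S^{a-1}\mu\ge c_5|\beta|^2$.

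Define $\kappa$ by $\kappa a=(2c_3^a)\vee(1/c_5)$, and put $w:=\kappa aS^{a-1}\sigma$. Then $\kappa aS^a\ge2$. Under $\p$, the drift of $\exp(\kappa S^a)$, divided by $\exp(\kappa S^a)$, equals
$$
\kappa aS^{a-1}\mu-w\beta+\frac12\brak{1+\frac{a-1}{\kappa aS^a}}|w|^2\ \ge\ |\beta|^2-w\beta+\frac14|w|^2\ \ge\ 0 .
$$
So $\exp(\kappa S^a)$ is a local submartingale. Set $\lambda:=2^{p-2}\kappa$. By hypothesis,
$$
M_t:=\E_t\exp\brak{\kappa(1+\Gamma^*)^{p-2}}
$$
is a continuous martingale. It does not depend on $j$ or $\eps$. The function $\varphi(u):=\exp(\kappa u^{2a}/2)$ is convex on $[1,\infty)$ because $\kappa a\ge1$. By \eqref{CS}, $\exp(\kappa S^a)\le\varphi(U)^2$ is bounded by a multiple of $M$. So it is a true submartingale. Its terminal value is at most $M_T$, and therefore $\exp(\kappa S^a_t)\le M_t$. This gives
\begin{equation}\label{Zlog}
|Z_t|^{p-2}\le c_3^aS_t^a\le c_6\log M_t\quad dt\otimes d\p\text{-a.e.}
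\end{equation}

\emph{Step 3: passage to the limit.} Letting $\eps\downarrow0$, one finds that the solution $(Y^j,Z^j)$ for $(\xi,f^j)$ satisfies $|Y^j|\le K$ and \eqref{Zlog}. Since $\sup_tM_t<\infty$ a.s., Lemma \ref{lemmon} applies. It yields a solution for $(\xi,f)$ with the same bounds. This solution is the increasing limit of the $Y^j$, so its minimality follows as in the proof of Theorem \ref{thmmain} b).
\end{proof}

\begin{example}
Let $n=2$, $f(z)=|z|^p$ and $\xi=\sin(\int_0^TW^1_tdW^2_t)$. The Malliavin derivative of $\xi$ is unbounded, but $\Gamma^*\le3\sup_t|W_t|$. So for $2<p<4$ and every $T$, the BSDE \eqref{bsde} has a solution with bounded $Y$.
\end{example}

\section{Optimality of the integrability conditions}
\label{sec:sharp}

In this section $\rho$ is any function as in (A2), and
$$
F(x):=\int_0^x\rho(u)du,\qquad F^*(u):=\sup_{x\ge0}\{ux-F(x)\},\qquad f(z):=F(|z|).
$$
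This driver satisfies (A2)--(A3) with $B=0$ and $q=0$, so that $\Gamma_t=|D_t\xi|$. We construct terminal conditions for which there is no solution at all, whatever integrability one allows. The tool is the elementary half of the dual representation in \cite{DHB}, which we need for arbitrary solutions.

\begin{lemma}\label{lemdual}
Let $(Y,Z)$ be a solution for $(\xi,f)$, where $\xi\ge0$. Then for every bounded measurable $\beta:[0,T]\to\R^n$ and $t\in[0,T]$,
$$
Y_t\ge\E^\beta_t\xi-\int_t^TF^*(|\beta_s|)ds.
$$
\end{lemma}

\begin{proof}
By \eqref{crho}, there are $b,c>0$ with $F(x)\ge cx^2-b$. So $\exp(2c(Y_t-bt))$ is a positive local supermartingale, and hence a supermartingale. As $\xi\ge0$, this gives $Y\ge-bT$. Under $\p^\beta$, the drift of $Y$ is $\beta Z-F(|Z|)\le F^*(|\beta|)$. Thus $Y_t-\int_0^tF^*(|\beta_s|)ds$ is a local $\p^\beta$-supermartingale that is bounded below, and the claim follows.
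\end{proof}

\begin{proposition}\label{propsharp}
In each of the following cases there is a $\xi\in\bbD^{1,2}$, with $D_t\xi$ independent of $t$, that has the stated integrability and for which \eqref{bsde} has no solution.
\begin{itemize}
\item[{\rm a)}] $\rho$ and $\kappa>0$ are arbitrary, and $\E\exp(\Lambda^2/2-\kappa\Lambda)<\infty$.
\item[{\rm b)}] $\rho(x)=x$, and $\E[e^{\Lambda^2/2}(1+\Lambda)^{-r}]<\infty$ for all $r>1$.
\end{itemize}
\end{proposition}

In these examples $\Lambda=\sqrt T\rho(\Gamma^*)$. So neither in Theorem \ref{thmmain} nor in Corollary \ref{cormain} can the constant $1/2$ in $\Phi$ be lowered, for any $\rho$. Nor can the denominator of $\Phi$ be raised to a power greater than one.

\begin{proof}
a) The function $F^*$ is convex and nonnegative on $\R$ and vanishes on $(-\infty,\rho(0)]$. On $(\rho(0),\infty)$ it is differentiable, with $\rho((F^*)'(u))=u$. Hence $(F^*)'(u)\to\infty$ as $u\to\infty$, and by \eqref{crho} the growth is at most linear. Fix $0<\eps<\kappa/\sqrt T$ and set
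\begin{equation}\label{xisharp}
\xi:=TF^*(W^1_T/T+\eps).
\end{equation}
Then $\xi\in\bbD^{1,2}$, $|D_t\xi|=(F^*)'(W^1_T/T+\eps)$ and
$$
\Lambda=\big(\sqrt T\rho(0)\big)\vee\big(W^1_T/\sqrt T+\eps\sqrt T\big).
$$
The integrability claim follows from $\int_0^\infty e^{(\eps\sqrt T-\kappa)x}dx<\infty$. Suppose there is a solution. For $u>\rho(0)$, Lemma \ref{lemdual} with $\beta\equiv(u,0,\dots,0)$ and Jensen's inequality give
$$
Y_0\ge TF^*(u+\eps)-TF^*(u)\ge T\eps(F^*)'(u).
$$
This is impossible for large $u$.

b) We use the example from \cite{IR}. For $\xi:=(W^1_T)^2/(2T)$ one has $\Lambda=|W^1_T|/\sqrt T$, which has the stated integrability. If $(Y,Z)$ were a solution, $e^Y$ would be a positive local martingale. But $\E e^\xi=\infty$.
\end{proof}

The next result shows that in Theorem \ref{thmbdd}, the exponent $p-2$ cannot be lowered and $\lambda$ must grow with the bound on $\xi$.

\begin{proposition}
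Let $p>2$ and $f(z)=|z|^p/p$. There is a $c_p>0$ such that for every $C>0$, there exists a $\xi\in\bbD^{1,2}$ with $0\le\xi\le C$ and
$$
\E\exp\brak{\lambda(\Gamma^*)^{p-2}}<\infty\quad\text{for all }\lambda<c_pC,
$$
for which \eqref{bsde} has no solution.
\end{proposition}

\begin{proof}
Here $F^*(u)=u^{p'}/p'$ for $u\ge0$, where $p'=p/(p-1)$. Put
$$
c:=(2\cdot3^{p'}/p')^{p-1},\qquad x_k:=2^{-k}C,\qquad\delta_k:=2^{-kp}cC,\qquad u_k:=3x_k/\delta_k .
$$
With $c_p:=1/(2c)$, these numbers satisfy
$$
\delta_kF^*(u_k)=\frac C2\qquad\text{and}\qquad\frac{x_k^2}{2\delta_k}=c_pC\,2^{k(p-2)}.
$$
Set $t_k:=T-\sum_{i\ge k}\delta_i$ and choose $k_0$ with $t_{k_0}\ge0$. For $k\ge k_0$, the increments $\Delta_k:=W^1_{t_{k+1}}-W^1_{t_k}$ are independent, and
$$
\pi_k:=\p[\Delta_k>x_k]\le\exp\big(-c_pC\,2^{k(p-2)}\big).
$$
Define
$$
\xi:=C\wedge\sup_{k\ge k_0}2^k(\Delta_k-x_k)^+.
$$
If the supremum is restricted to finitely many $k$, the Malliavin derivative vanishes before $t_{k_0}$ and is bounded by $2^k1_{\{\Delta_k>x_k\}}$ on $(t_k,t_{k+1}]$. Since $\sum_k4^k\delta_k<\infty$, Lemma 1.2.3 of \cite{Nualart} shows that $\xi\in\bbD^{1,2}$, with the same bound. So for $0\le\lambda<c_pC$,
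$$
\E\exp\brak{\lambda(\Gamma^*)^{p-2}}\le1+\sum_{k\ge k_0}\pi_k\exp\big(\lambda2^{k(p-2)}\big)<\infty.
$$

Suppose $(Y,Z)$ is a solution, and apply Lemma \ref{lemdual} with $\beta=(u_k,0,\dots,0)1_{(t_k,t_{k+1}]}$. This drift shifts $\Delta_k$ by $3x_k$, and $\xi=C$ on $\{\Delta_k\ge2x_k\}$. Therefore, $Y_{t_k}\ge C(1-\pi_k)-C/2$. Letting $k\to\infty$, one obtains $\xi=Y_T\ge C/2$ a.s. This contradicts $\p[\xi=0]=\prod_{k\ge k_0}(1-\pi_k)>0$.
\end{proof}

\section{Locally Lipschitz functionals of Brownian motion}
\label{sec:path}

For a continuous path $w:[0,T]\to\R^n$, let $\|w\|:=\sup_t|w(t)|$. We consider terminal conditions $\xi=\varphi(W)$ such that
\begin{equation}\label{loclip}
|\varphi(v)-\varphi(w)|\le\psi(\|v\|\vee\|w\|)\,\|v-w\|
\end{equation}
for a nondecreasing function $\psi:\R_+\to\R_+$.

\begin{proposition}\label{proppath}
Let $f$ be a deterministic driver satisfying {\rm (A2)} and $\int_0^Tf(t,0,0)^2dt<\infty$. If \eqref{loclip} holds and
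\begin{equation}\label{threshold}
\limsup_{x\to\infty}\frac{T\rho(e^{BT}\psi(x))}x<1,
\end{equation}
then \eqref{bsde} has exactly one solution with $Z\in\bbU$. For every $\rho$, existence can fail if $B=0$ and the upper limit equals $1$.
\end{proposition}

\begin{proof}
Proposition 3.2 of \cite{CN} shows that a functional of $W$ that is $A$-Lipschitz for $\|\cdot\|$ belongs to $\bbD^{1,2}$, and that each coordinate of its derivative is bounded by $A$. This is true in every orthonormal basis of $\R^n$, so the Euclidean norm of the derivative is bounded by $A$ as well.

By \eqref{crho} and \eqref{threshold}, $\psi$ grows at most linearly. Hence $\varphi_k(w):=\varphi(w)\,(1\wedge(k+1-\|w\|)^+)$ is Lipschitz with a constant of order $k^2$. For integers $m\le k$, it agrees on $\{\|w\|\le m\}$ with a globally $\psi(m)$-Lipschitz functional. Since $D$ is local (Proposition 1.3.16 of \cite{Nualart}), there is a constant $c$ such that
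$$
|D_t\varphi_k(W)|\le\psi(\|W\|+1)+ck^21_{\{\|W\|>k\}}.
$$
The right side is bounded in $L^2$, and $\varphi_k(W)\to\xi$ in $L^2$. So $\xi\in\bbD^{1,2}$, and by locality, $|D_t\xi|\le\psi(\|W\|+1)$.

Now \eqref{threshold} gives constants $c'$ and $\theta<1$ such that $\sqrt T\rho(\Gamma^*)\le c'+\theta\|W\|/\sqrt T$. By Doob's inequality, $\E\exp(b\|W\|^2)<\infty$ for all $b<1/(2T)$. So Corollary \ref{cormain} applies.

For the last statement, take the terminal condition \eqref{xisharp}. It satisfies \eqref{loclip} with $\psi(x)$ equal to the right derivative of $F^*$ at $x/T+\eps$, and then $T\rho(\psi(x))/x\to1$.
\end{proof}

\begin{remark}
Let $B=0$, $\rho(x)=C+\gamma x^l$ and $\psi(x)=C+\alpha x^{1/l}$, where $l\ge1$. Then \eqref{threshold} says that $\gamma\alpha^lT<1$. For $\xi=h(W_T)$, this critical growth rate is treated in \cite{Richou} under Assumption (B.1) there, which requires $\gamma\alpha^lT<2^{1-l}/e$. Proposition \ref{proppath} also covers drivers of faster than polynomial growth. For instance, if $B=0$ and $\rho(x)=e^x$, it allows $\psi(x)=\log(1+\theta x/T)$ for every $\theta\in(0,1)$.
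\end{remark}

\end{document}
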